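\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\mathcal G}
\newcommand{\Gb}{\overline G}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sg}{D_{\rm sg}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}
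\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weierstrass preparation and descent]{On Weierstrass preparation and descent\\ for general non-commutative Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23; Secondary 11G40, 19A31, 19B28}

\begin{abstract}
We solve the descent problem of non-commutative Iwasawa theory without the semisimplicity and torsion hypotheses of Burns and Venjakob, for infinite as well as finite quotients, and we prove a converse. We also determine the largest class of groups, closed under passage to open subgroups, to which their Weierstrass Preparation Theorem extends. This class contains groups with elements of order $p$, such as ${\rm GL}_2(\Z_3)$, but no group with a subgroup of order $p^2$. As an application, we show that a leading term form of the main conjecture for critical motives is equivalent to the equivariant Tamagawa number conjecture at all finite layers.
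\end{abstract}

\maketitle

\section*{Introduction}

A main conjecture in the sense of Coates, Fukaya, Kato, Sujatha and Venjakob \cite{cfksv} asks for an element, with prescribed boundary, in the Whitehead group of a localised Iwasawa algebra $\La(G)_{S^*}$. Burns and Venjakob \cite{BV} proved two basic theorems about this group. Their Weierstrass Preparation Theorem factors its elements into a unit, a `$\mu$-part' and a `distinguished part'. It assumes that $G$ has no element of order $p$. Their descent theorem describes the leading terms at Artin representations of a characteristic element of a complex. It assumes that the complex is semisimple and, if $G$ has an element of order $p$, that it is torsion for the smaller Ore set $S$. For Selmer complexes these two assumptions amount to the non-degeneracy of $p$-adic heights and to a condition of the type `$\mu=0$'.

Parts of both theorems are known more generally. Witte \cite{witte} showed that the distinguished part splits off for every $G$. This leaves the question of whether the $\mu$-part can be separated from the units. Over the power series ring of a discrete valuation ring, descent without semisimplicity is due to Nekov\'a\v r \cite[\S11.6]{nek} and was extended by Sano \cite[\S2]{sano}. Those results treat one character at a time, whereas the descent problem of \cite{BV} concerns congruences between the leading terms at different characters.

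In this article we remove both assumptions from the descent theorem, extend it to infinite quotients, and show that it gives the only constraints on the leading terms. The Weierstrass Preparation Theorem behaves differently. It fails as soon as $G$ has a subgroup of order $p^2$. It holds, with explicit extra summands, for many groups with elements of order $p$, and we give a necessary and sufficient condition for it to hold for all open subgroups of $G$.

The article is arranged as follows. After some preliminaries in \S\ref{s:prel}, the results are stated in \S\ref{s:main}. In \S\ref{s:mu} we compute the group in which $\mu$-invariants take values, by means of a Green correspondence for singularity categories. In \S\ref{s:char} we combine this computation with the integral logarithm to decide when characteristic series can be chosen multiplicatively. The descent theorem is proved in \S\ref{s:desc}. Its proof is short and, unlike that in \cite{BV}, does not use characteristic series. In \S\ref{s:etnc} we apply it to critical motives. An appendix reviews higher Bockstein homomorphisms. References to \cite{BV} use the numbering of the version of October 2007.

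\bigskip
\centerline{\bf Part I: $K$-theory}

\section{Preliminaries}\label{s:prel}

\subsection{Iwasawa algebras}\label{ss:iw}
Let $p$ be any prime. For a compact $p$-adic Lie group $G$ we set $\La(G)=\Z_p[[G]]$ and $\Om(G)=\F_p[[G]]$. These rings are compact, noetherian and semilocal. They are regular, that is, of finite global dimension, if $G$ has no element of order $p$. The ring $\La(G)[\frac1p]$ is always regular. By \cite[Prop.~1.5.1]{FK} (see also \cite[\S1]{SV}) one has
\begin{equation}\label{e:lim}
K_1(\La(G))=\varprojlim K_1(\Z_p[\G]),\qquad K_1(\Om(G))=\varprojlim K_1(\F_p[\G]),
\end{equation}
where $\G$ runs over the finite quotients of $G$. A nilpotent ideal of $\La(G)$ maps to zero in each $\Z_p[\G]$, and so vanishes. By Goldie's theorem the total quotient ring $Q(G)$ of $\La(G)$ is therefore semisimple. The finite $p$-subgroups of $G$ lie in finitely many conjugacy classes \cite[Th.~4.23]{DDMS}. We write $\Irr(G)$ for the set of classes of irreducible Artin representations of $G$ over $\Cp$.

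Except in \S\ref{s:mu}, we assume that $G$ has a given closed normal subgroup $H$ with $\Gamma:=G/H\cong\Z_p$. An open subgroup $U$ is equipped with $H\cap U$. We write $\pi:G\to\Gamma$ for the projection, fix a topological generator $\gamma$ of $\Gamma$ and set $T=\gamma-1$. As in \cite{cfksv}, $S$ is the Ore set of those $s$ for which $\La(G)/\La(G)s$ is finitely generated over $\La(H)$, and $S^*=\bigcup_np^nS$. The category of perfect complexes over $\La(G)$ that become acyclic over $\La(G)_{S^*}$ is denoted by $D^{\rm p}_{S^*}(\La(G))$.

\subsection{$K$-groups}
We use the connecting homomorphisms
\begin{align*}
\partial_G&:K_1(\La(G)_{S^*})\to K_0(\La(G),\La(G)_{S^*}),\\
\partial^\mu_G&:K_1(\La(G)[\tfrac1p])\to\T(G):=K_0(\La(G),\La(G)[\tfrac1p]),\\
\partial'_G&:K_1(Q(G))\to K_0(\La(G),Q(G)).
\end{align*}
The last two make sense for every compact $p$-adic Lie group. For finite $\G$ we also write $\partial'_\G$ for the connecting homomorphism from $K_1(\Cp[\G])=\prod_{\Irr(\G)}\Cp^\times$ to $K_0(\Z_p[\G],\Cp[\G])$. We let $I(G)=\ker(\partial_G)$ be the image of $K_1(\La(G))$.

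Let $\mathfrak N(G)$ be the category of finitely generated $S$-torsion $\La(G)[\frac1p]$-modules. Witte \cite[\S3]{witte} has proved that, for every $G$, the localisation sequence gives a split exact sequence
\begin{equation}\label{e:witte}
0\to K_1(\La(G)[\tfrac1p])\to K_1(\La(G)_{S^*})\to K_0(\mathfrak N(G))\to0.
\end{equation}

\subsection{Virtual objects}
For a ring $R$ we write $\bd_R$ for the determinant functor to the category of virtual objects, and $\one$ for the unit object, so that ${\rm Aut}(\one)=K_1(R)$; see \cite[App.~A]{BV}. The determinant of a bounded complex of finitely generated projective modules depends only on its terms. If the complex $X$ is acyclic, there is a canonical morphism $\can_X:\bd_R(X)\to\one$.

For a ring homomorphism $R\to R'$ we identify $K_0(R,R')$ with the group of isomorphism classes $[L,t]$ of pairs formed by a virtual object $L$ over $R$ and a morphism $t:R'\otimes_RL\to\one$ (see \cite[\S2]{BF}, \cite[\S5]{BB}). The connecting homomorphism sends $x$ to $[\one,x]$. For $C$ in $D^{\rm p}_{S^*}(\La(G))$ we set
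\[ [C]:=-[\bd_{\La(G)}(C),\can]\in K_0(\La(G),\La(G)_{S^*}).\]
Thus $\partial_G(s)=[\La(G)/\La(G)s]$ for $s\in S^*$, the module being placed in degree $0$.

\subsection{Leading terms}\label{ss:lt}
Let $F=\prod_iM_{n_i}(D_i)$ be a semisimple ring, with division rings $D_i$. Taking the first non-zero coefficient is a homomorphism $D_i((T))^\times\to D_i^\times$. By Morita equivalence and the Dieudonn\'e determinant we obtain a homomorphism
\[\ell:K_1(F((T)))\to K_1(F).\]
Its source is generated by the image of $K_1(F[[T]])$ and by the classes $\langle T\mid V\rangle$ of multiplication by $T$ on finitely generated $F((T))$-modules $V$. On the former, $\ell$ is evaluation at $T=0$. On the latter it is trivial.

Let $\Gb$ be the quotient of $G$ by any closed normal subgroup, and set $F=Q(\Gb)$. The map $g\mapsto(\overline g,\pi(g))$ induces a ring homomorphism
\begin{equation}\label{e:tw}
\La(G)\to\La(\Gb\times\Gamma)=\La(\Gb)[[T]]\subseteq F[[T]].
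\end{equation}

\begin{lem}\label{l:tw}
The elements of $S^*$ become invertible in $F((T))$.
\end{lem}

\begin{proof}
Let $s\in S$ and $M=\La(\Gb\times\Gamma)/\La(\Gb\times\Gamma)s$. Let $\G$ be the quotient of $\Gb$ by an open normal pro-$p$ subgroup. The coinvariants of $M$ under this subgroup are
\[\La(\G\times\Gamma)\otimes_{\La(G)}(\La(G)/\La(G)s).\]
They are finitely generated over $\Z_p$, because $G\to\G\times\Gamma$ has open image and its kernel is open in $H$. By Nakayama's lemma $M$ is finitely generated over $\La(\Gb)$.

Set $M'=F[[T]]/F[[T]]s$. Then $M'/T^nM'=F\otimes_{\La(\Gb)}M/T^nM$ has length bounded independently of $n$. By the elementary divisor theorem over the rings $D_i[[T]]$, the module $M'$ is killed by a power of $T$. Hence $s$ is left invertible, and so invertible, in the artinian ring $F((T))$.
\end{proof}

The \emph{leading term} $\xi^*_{\Gb}\in K_1(Q(\Gb))$ of $\xi\in K_1(\La(G)_{S^*})$ is obtained by mapping $\xi$ to $K_1(F((T)))$ and applying $\ell$. The homomorphism $\xi\mapsto\xi^*_{\Gb}$ restricts to the natural map on $K_1(\La(G)[\frac1p])$.

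Suppose that $\Gb$ is finite and $\rho\in\Irr(\Gb)$. The image of $\xi$ under $\det_\rho:K_1(F((T)))\to\Cp((T))^\times$ is the series $\Phi_\rho(\xi)$ of \cite[\S2]{BV}, and its first non-zero coefficient is denoted by $\xi^*(\rho)$. Checking on the above generators shows that $\xi^*(\rho)=\det_\rho(\xi^*_{\Gb})$.

\begin{lem}\label{l:surj}
The maps $\partial_G$ and $\partial^\mu_G$ are surjective, the latter for every compact $p$-adic Lie group.
\end{lem}

\begin{proof}
We follow the idea of \cite[Prop.~3.4]{cfksv}. Let $\G$ be the quotient of $G$ by an open normal pro-$p$ subgroup and set $F=\Q_p[\G]$. The map $K_0(\La(G))\cong K_0(\Z_p[\G])\to K_0(F)$ is injective \cite[\S16.1]{serre}. It factors through $K_0(\La(G)[\frac1p])$. Since $K_0(F)=K_0(F[[T]])=K_0(F((T)))$, it also factors through $K_0(\La(G)_{S^*})$ by Lemma \ref{l:tw}. The claims now follow from the exact sequences of relative $K$-theory.
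\end{proof}

\section{Statement of the main results}\label{s:main}

We say that $G$ has the \emph{Weierstrass property} if $I(G)$ is a direct summand of $K_1(\La(G)_{S^*})$. By Lemma \ref{l:surj} this means that $\partial_G$ has a homomorphic section, or in other words that characteristic elements can be chosen multiplicatively. By \cite[Th.~2.1]{BV}, groups with no element of order $p$ have this property.

Let $\J$ be a set of representatives for the conjugacy classes of subgroups of order $p$ in $G$. For $\Delta\in\J$ let $N_\Delta$ be its normaliser and set $W_\Delta=N_\Delta/\Delta$. Conjugation makes $\Delta$ a one-dimensional representation of $W_\Delta$ over $\F_p$. Tensoring with it defines an automorphism $\tau$ of $K_n(\Om(W_\Delta))$ of order dividing $p-1$. We consider the following condition.
\begin{itemize}
\item[$(*)$] $G$ has no subgroup of order $p^2$ and, for each $\Delta\in\J$, no element of $N_\Delta$ has a primitive $p$-th root of unity as an eigenvalue on $\Lie(N_\Delta)$.
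\end{itemize}

\begin{thm}\label{t:W}\hfill
\begin{itemize}
\item[(i)] If $G$ has a subgroup of order $p^2$, then it does not have the Weierstrass property.
\item[(ii)] All open subgroups of $G$ have the Weierstrass property if and only if $G$ satisfies $(*)$.
\item[(iii)] If $G$ satisfies $(*)$, then the inclusion of $I(G)$ extends to an isomorphism from
\[ I(G)\oplus K_0(\mathfrak N(G))\oplus K_0(\Om(G))\oplus\bigoplus_{\Delta\in\J}\bigl(K_0(\Om(W_\Delta))^\tau\oplus K_1(\Om(W_\Delta))_\tau\bigr)\]
to $K_1(\La(G)_{S^*})$. Here the superscript and subscript $\tau$ denote invariants and coinvariants.
\end{itemize}
\end{thm}

If $G$ has no element of order $p$, then $\J$ is empty and $K_0(\mathfrak N(G))$ is the group $K_0(\mathfrak M_S(G))$ of \cite{BV}, by \cite[Prop.~3.4]{BV}. So (iii) is then the decomposition of \cite[Th.~2.1]{BV}. For $G=\Delta\times\Gamma$ the extra summand is $\Z\oplus\F_p[[T]]^\times$.

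\begin{cor}\label{c:W}\hfill
\begin{itemize}
\item[(i)] If $\dim G<p$, then $G$ has the Weierstrass property if and only if it has no subgroup of order $p^2$. This is false in dimension $p$.
\item[(ii)] If $G$ is a closed subgroup of ${\rm GL}_n(\Z_p)$ with $n<p$, then it has the Weierstrass property.
\end{itemize}
\end{cor}

Part (ii) covers the $p$-power division fields of elliptic curves for every odd $p$, including $p=3$.

\begin{remark}
The isomorphism in Theorem \ref{t:W}(iii) involves choices. If $G$ has no subgroup of order $p^2$ but violates $(*)$, which requires $\dim G\geq p$, then we prove only that some open subgroup fails to have the Weierstrass property. We do not decide in general whether $G$ itself has it.
\end{remark}

We turn to descent. Let $C\in D^{\rm p}_{S^*}(\La(G))$, let $\Gb$ be a quotient of $G$ and set $C_{\Gb}=\La(\Gb)\otimes^{\mathbb L}_{\La(G)}C$. Extending scalars along \eqref{e:tw} gives a complex $X$ over $Q(\Gb)[[T]]$, and $X[\frac1T]$ is acyclic by Lemma \ref{l:tw}. The Bockstein spectral sequence $(E_k,\beta_k)$ of $X$ therefore defines a morphism
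\[t^\infty(C)_{\Gb}:Q(\Gb)\otimes_{\La(\Gb)}\bd_{\La(\Gb)}(C_{\Gb})\to\one\]
(see Appendix \ref{s:app}). If $\Gb$ is finite and $\rho\in\Irr(\Gb)$, then we write $E_k(\rho)$ and $t^\infty(\rho)$ for the result of tensoring with the right module of row vectors defined by $\rho$.

\begin{thm}\label{t:D}
Let $C$ be any object of $D^{\rm p}_{S^*}(\La(G))$ and let $\Gb$ be the quotient of $G$ by any closed normal subgroup.
\begin{itemize}
\item[(i)] If $\partial_G(\xi)=[C]$, then in $K_0(\La(\Gb),Q(\Gb))$ one has
\[\partial'_{\Gb}(\xi^*_{\Gb})=-[\bd_{\La(\Gb)}(C_{\Gb}),t^\infty(C)_{\Gb}].\]
\item[(ii)] If $\partial_G(\xi)=[C]$ and $\rho\in\Irr(G)$, then the order of $\Phi_\rho(\xi)$ at $T=0$ is $\sum_{k\geq1}\sum_{i}(-1)^i\,i\dim E_k^i(\rho)$.
\item[(iii)] Let $L_\rho\in\Cp^\times$ be given for each $\rho\in\Irr(\Gb)$. There is an element $\xi$ with $\partial_G(\xi)=[C]$ and $\xi^*(\rho)=L_\rho$ for all these $\rho$ if and only if
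\[\partial'_\G\bigl((L_\rho)_{\rho\in\Irr(\G)}\bigr)=-[\bd_{\Z_p[\G]}(C_\G),t^\infty(C)_\G]\]
for every finite quotient $\G$ of $\Gb$.
\end{itemize}
The same holds with $\Z_p$ replaced by the valuation ring of a finite extension of $\Q_p$.
\end{thm}

In (i) the group $\Gb$ need not have $\Z_p$ as a quotient, and the cohomology of $C_{\Gb}$ need not be torsion. For example, one can descend from ${\rm GL}_2(\Z_p)$ to ${\rm PGL}_2(\Z_p)$.

\begin{remark}\label{r:ss}
The complex $C$ is semisimple at $\rho$ precisely when $E_2(\rho)=0$. The Bockstein map of Burns and Venjakob is $-\beta_1$; see the proof of \cite[Lem.~3.1]{BV06}. Changing the sign of $\beta_1$ multiplies the trivialisation by $-1$ to the power of the total rank of $\beta_1$ on $E_1(\rho)$. In the semisimple case this rank has the parity of their integer $r_G(C)(\rho)$. In their notation one then has $t^\infty(\rho)=(-1)^{r_G(C)(\rho)}t(C_\rho)$. Thus Theorem \ref{t:D}(i) contains \cite[Th.~2.2]{BV}.
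\end{remark}

\section{$\mu$-invariants for groups with torsion}\label{s:mu}

In this section $G$ is any compact $p$-adic Lie group with no subgroup of order $p^2$, and $d=\dim G$. Then $\Delta$ is the only subgroup of order $p$ in $N_\Delta$, and $W_\Delta$ has no element of order $p$. We prove the following result.

\begin{thm}\label{t:mu}
There is an isomorphism
\[\T(G)\cong K_0(\Om(G))\oplus\bigoplus_{\Delta\in\J}\bigl(K_0(\Om(W_\Delta))^\tau\oplus K_1(\Om(W_\Delta))_\tau\bigr).\]
\end{thm}

\subsection{Module theory}
Let $k$ be $\Z_p$ or $\F_p$. We work with compact $k[[G]]$-modules. They have minimal projective resolutions, and the projective ones are the summands of products of copies of $k[[G]]$ \cite{brumer}. We call a module \emph{$\Delta$-acyclic} if its Tate cohomology $\hat H^*(\Delta,-)$ vanishes. Projective modules are $\Delta$-acyclic, and Pontryagin duality preserves this property.

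We need the rank one case of Scheiderer's version of Brown's formula \cite{scheiderer}. It gives an integer $n_0$, which we take larger than $d$, such that restriction induces an isomorphism
\[H^n(G,A)\cong\bigoplus_{\Delta\in\J}H^n(N_\Delta,A)\]
for all $n\geq n_0$ and all discrete $p$-primary $G$-modules $A$. If $M$ is compact and $k$-torsion-free and $R$ is a finite $k[[G]]$-module, then $\Ext^n_{k[[G]]}(M,R)=H^n(G,\Hom(M,R))$, where homomorphisms are continuous. For such $M$ and $R$ we obtain
\begin{equation}\label{e:brown}
\Ext^n_{k[[G]]}(M,R)\cong\bigoplus_{\Delta\in\J}\Ext^n_{k[[N_\Delta]]}(M,R)\qquad(n\geq n_0).
\end{equation}

\begin{lem}\label{l:pd}
Let $M$ be a compact $k[[G]]$-module that is $\Delta$-acyclic for all $\Delta\in\J$. Then $M$ has finite projective dimension. Moreover $\Ext^n_{k[[G]]}(L,M)=0$ for all finitely generated $L$ and all $n>d+1$.
\end{lem}

\begin{proof}
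For the first claim we may pass to a syzygy and assume that $M$ is $k$-torsion-free. Then $M/pM$ is $\Delta$-acyclic. Let $R$ be a simple module. As a $\Delta$-module it is a successive extension of copies of $\F_p$, so $\Hom(M,R)$ is $\Delta$-acyclic. Hence
\[H^n(N_\Delta,\Hom(M,R))=H^n(W_\Delta,\Hom(M,R)^\Delta).\]
This vanishes for $n>d$, since ${\rm cd}_p(W_\Delta)\leq d$ by the theorems of Lazard and Serre. By \eqref{e:brown} the minimal resolution of $M$ is finite.

If $U$ is a uniform open normal subgroup of $G$, then
\[\Ext^n_{k[[G]]}(L,k[[G]])\cong\Ext^n_{k[[U]]}(L,k[[U]])=0\qquad(n>d+1).\]
So the second claim holds for projective $M$. It follows in general by induction on the projective dimension.
\end{proof}

For $\Delta\in\J$ we write $\Ind$ for the exact functor $k[[G]]\otimes_{k[[N_\Delta]]}-$ on finitely generated modules.

\begin{lem}\label{l:ind}
Let $M$ be a finitely generated $k[[N_\Delta]]$-module. The map $M\to\Ind M$ is injective and its cokernel is $\Delta$-acyclic. For $\Delta'\in\J\setminus\{\Delta\}$ the module $\Ind M$ is $\Delta'$-acyclic.
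\end{lem}

\begin{proof}
Set $N=N_\Delta$. The dual of $\Ind M$ consists of the locally constant functions $f:G\to M^\vee$ with $f(gn)=n^{-1}f(g)$ for $n\in N$. The dual of $M\to\Ind M$ is evaluation at $1$, which is surjective.

A group $\Delta'\in\J$ fixes the coset $gN$ only if it normalises $g\Delta g^{-1}$, and hence is equal to it. So it acts freely on $G/N$ if $\Delta'\neq\Delta$, and freely away from the trivial coset if $\Delta'=\Delta$. In both cases the dual of the module in question is a directed union of modules of functions supported on a compact open set $Y\subseteq G/N$ on which $\Delta'$ acts freely. Such a set has a compact open fundamental domain. Each of these modules is therefore induced from the trivial subgroup of $\Delta'$, and so is $\Delta'$-acyclic.
\end{proof}

\subsection{A Green correspondence}
For a noetherian ring $R$ let $D^{\rm fg}(R)$ be the bounded derived category of finitely generated modules. Let $\sg(R)$ be its quotient by the subcategory $D^{\rm p}(R)$ of perfect complexes. The proof of Lemma \ref{l:pd} shows that $R=k[[G]]$ has injective dimension at most $d+1$ on both sides. By results of Buchweitz \cite[\S4.4, \S6.3]{buch}, every object of $\sg(R)$ is therefore isomorphic to a module, and for finitely generated modules one has
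\begin{equation}\label{e:buch}
\Hom_{\sg(R)}(L,M[n])=\Ext^n_R(L,M)\qquad(n>d+1).
\end{equation}

For finite groups the next result is a form of the Green correspondence. Related results for discrete and for profinite groups are in \cite{MS} and \cite{macq}. The difficulty here is that $N_\Delta$ may have infinite index, so that restriction does not preserve finite generation.

\begin{prop}\label{p:green}
Induction is an equivalence $\prod_{\Delta\in\J}\sg(k[[N_\Delta]])\to\sg(k[[G]])$.
\end{prop}

\begin{proof}
Let $L$ and $M$ be finitely generated modules for $N_{\Delta'}$ and $N_\Delta$ respectively, and let $n=d+3$. One has
\[\Ext^n_{k[[G]]}(\Ind L,\Ind M)=\Ext^n_{k[[N_{\Delta'}]]}(L,\Ind M).\]
Apply Lemma \ref{l:ind}, and Lemma \ref{l:pd} for the group $N_{\Delta'}$. They show that this group is $\Ext^n_{k[[N_\Delta]]}(L,M)$ if $\Delta'=\Delta$, and is zero otherwise. Any two objects of the respective singularity categories can be written as $L$ and $M[n]$. So \eqref{e:buch} shows that the functor is fully faithful.

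It remains to show that every finitely generated $k[[G]]$-module $M$ lies in the essential image. We may replace $M$ by a syzygy, and so assume it is $k$-torsion-free. Fix $n\geq n_0$. By \eqref{e:brown} the group $\Ext^n_{k[[N_\Delta]]}(M,R)$ is finite for each finite $k[[G]]$-module $R$. Every simple $k[[N_\Delta]]$-module is a summand of the restriction of such an $R$: extend it to $N_\Delta U$ for a small open normal subgroup $U$, and induce to $G$. There are only finitely many simple modules. Hence the $n$-th term of the minimal resolution of $M$ over $k[[N_\Delta]]$ is finitely generated.

Let $M'$ be the $n$-th syzygy in a resolution of $M$ by finitely generated projective $k[[G]]$-modules. Over $k[[N_\Delta]]$ this resolution is the direct sum of the minimal one and a split exact complex of projectives. Thus $M'=M_\Delta\oplus P_\Delta$ over $k[[N_\Delta]]$, with $M_\Delta$ finitely generated and $P_\Delta$ projective. Choose a surjection
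\[k[[G]]^m\oplus\bigoplus_{\Delta\in\J}\Ind M_\Delta\to M'\]
that extends the inclusions of the $M_\Delta$. By Lemma \ref{l:ind} it induces an isomorphism on $\hat H^*(\Delta,-)$ for each $\Delta\in\J$. Its kernel is finitely generated, and so is perfect by Lemma \ref{l:pd}. Hence $M'$, and with it $M$, lies in the essential image.
\end{proof}

\subsection{$K$-groups}
There is a natural map $K_0(\Om(G))\to\T(G)$ which sends the class of $P/pP$ to $\partial_G^\mu\langle p\mid P[\frac1p]\rangle$, for each finitely generated projective $\La(G)$-module $P$. By d\'evissage it is bijective for groups with no element of order $p$. We set
\[\T_\Delta:=\ker\bigl(\T(N_\Delta)\to\T(W_\Delta)\bigr).\]

\begin{prop}\label{p:exc}
This map and induction give an isomorphism $K_0(\Om(G))\oplus\bigoplus_{\Delta\in\J}\T_\Delta\cong\T(G)$.
\end{prop}

\begin{proof}
We use the non-connective $K$-theory spectrum $\mathbf K$ of the natural models of our categories. It sends exact sequences of categories to fibre sequences, and its negative homotopy groups vanish on $D^{\rm fg}(R)$ for noetherian $R$ \cite{schl}.

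Let $\mathbf T(G)$ and $\mathbf T'(G)$ be the spectra of the subcategories of $D^{\rm p}(\La(G))$ and $D^{\rm fg}(\La(G))$ formed by the complexes with $p$-power torsion cohomology. Then $\pi_0\mathbf T(G)=\T(G)$, and there are maps
\[\mathbf K(\Om(G))\xrightarrow{a}\mathbf T(G)\xrightarrow{b}\mathbf T'(G).\]
By d\'evissage $\mathbf T'(G)\simeq\mathbf K(D^{\rm fg}(\Om(G)))$, so the cofibre of $ba$ is $\mathbf K(\sg(\Om(G)))$. Since $\La(G)[\frac1p]$ is regular, comparing the localisation sequences for $D^{\rm p}$ and $D^{\rm fg}$ shows that the cofibre of $b$ is $\mathbf K(\sg(\La(G)))$. All these maps commute with induction.

By Proposition \ref{p:green}, for both choices of $k$, the cofibre of $a$ is therefore the sum of the corresponding cofibres for the groups $N_\Delta$. We obtain a Mayer--Vietoris sequence
\begin{multline*}
\bigoplus_\Delta K_0(\Om(N_\Delta))\to K_0(\Om(G))\oplus\bigoplus_\Delta\T(N_\Delta)\\
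\to\T(G)\to\bigoplus_\Delta K_{-1}(\Om(N_\Delta)).
\end{multline*}
The kernel of $\Om(N_\Delta)\to\Om(W_\Delta)$ is nilpotent and $\Om(W_\Delta)$ is regular. So the last term vanishes, and the composite
\[K_0(\Om(N_\Delta))\to\T(N_\Delta)\to\T(W_\Delta)\cong K_0(\Om(W_\Delta))\]
is bijective. Hence $\T(N_\Delta)=K_0(\Om(N_\Delta))\oplus\T_\Delta$, and the claim follows.
\end{proof}

\subsection{The proof of Theorem \ref{t:mu}}\label{ss:milnor}
It remains to compute $\T_\Delta$. Write $N=N_\Delta$ and $W=W_\Delta$. Let $\delta$ be a generator of $\Delta$ and let $\nu$ be the sum of the elements of $\Delta$. Set
\[A_0=\Om(W),\quad A_1=\La(W),\quad A_2=\La(N)/(\nu),\qquad\varpi_1=p,\quad\varpi_2=\delta-1.\]
Then $\La(N)=A_1\times_{A_0}A_2$ and $\La(N)[\frac1p]=A_1[\frac1p]\times A_2[\frac1p]$.

As a module over $\Z_p[\Delta]/(\nu)=\Z_p[\zeta_p]$, the ring $A_2$ is a product of free modules. So, for $i=1,2$, the element $\varpi_i$ is a normal non-zero-divisor in the radical of $A_i$. It satisfies $A_i/\varpi_iA_i=A_0$ and $A_i[1/\varpi_i]=A_i[\frac1p]$. Hence $A_i$ is regular \cite[7.3.7]{MR}, and there is an exact sequence
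\[K_1(A_0)\xrightarrow{t_i}K_1(A_i)\to V_i:=K_1(A_i[\tfrac1p])\to K_0(A_0)\xrightarrow{t_i}K_0(A_i).\]
Let $r_i:K_n(A_i)\to K_n(A_0)$ be the reduction map. It is bijective for $n=0$ and surjective for $n=1$. For a projective $A_0$-module $P$, the non-zero groups ${\rm Tor}^{A_i}_*(A_0,P)$ are $P$ in degree $0$ and $(\varpi_iA_i/\varpi_i^2A_i)\otimes_{A_0}P$ in degree $1$. The latter is naturally $P$ if $i=1$, and $\Delta\otimes_{\F_p}P$ if $i=2$. Therefore
\[r_1t_1=0,\qquad r_2t_2=1-\tau.\]

Let $I_i\subseteq V_i$ be the image of $K_1(A_i)$, and let $I\subseteq I_1\times I_2$ be the image of $K_1(\La(N))$. We find that $V_2/I_2\cong K_0(A_0)^\tau$, which is a free abelian group. By \cite[Th.~3.3]{milnor}, the map $r_1/r_2$ identifies the cokernel of $K_1(\La(N))\to K_1(A_1)\times K_1(A_2)$ with $K_1(A_0)$. Hence it induces an isomorphism
\begin{equation}\label{e:B}
B:=(I_1\times I_2)/I\cong K_1(A_0)_\tau.
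\end{equation}
By Lemma \ref{l:surj} we have $\T(N)=(V_1\times V_2)/I$ and $\T(W)=V_1/I_1$. Thus
\begin{equation}\label{e:TD}
\T_\Delta=(I_1\times V_2)/I\cong B\oplus K_0(A_0)^\tau.
\end{equation}
With Proposition \ref{p:exc}, this proves Theorem \ref{t:mu}.\qed

\section{Multiplicative characteristic series}\label{s:char}

In this section we prove Theorem \ref{t:W} and Corollary \ref{c:W}.

\subsection{Logarithms}
For a finite group $\G$ let $\cC(\G)$ be the free $\Z_p$-module on its conjugacy classes. It is the quotient of $\Z_p[\G]$ by the additive commutators. Let $\Psi$ be its endomorphism induced by $g\mapsto g^p$. Define $\log:K_1(\Q_p[\G])\to\cC(\G)[\frac1p]$ by requiring that
\[\tr\rho(\log x)=\log_p({\det}_\rho(x))\quad\text{for all }\rho,\]
where $\log_p(p)=0$. This homomorphism commutes with the maps induced by group homomorphisms. On units that are congruent to $1$ modulo the radical of $\Z_p[\G]$, it is given by the usual series. Set $\Log=(1-\frac1p\Psi)\circ\log$. The theorem of Oliver and Taylor \cite[Th.~6.2]{oliver} states that
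\begin{equation}\label{e:OT}
\Log(K_1(\Z_p[\G]))\subseteq\cC(\G).
\end{equation}

Let $K^{(m)}$ be the image of $1+p^m\Z_p[\G]$ in $K_1(\Z_p[\G])$. Then $K^{(1)}$ is the kernel of the map to $K_1(\F_p[\G])$, and $\log K^{(1)}\subseteq p\,\cC(\G)$. By \cite[Th.~2.8]{oliver}, the map $\log:K^{(m)}\to p^m\cC(\G)$ is bijective if $p^m>2$.

\begin{lem}\label{l:log}
Let $u\in K_1(\Z_p[\G])$.
\begin{itemize}
\item[(i)] If $\log u\in p\,\cC(\G)$, then $\log u\in\log K^{(1)}$.
\item[(ii)] If $\log u=0$ and $u^p\in K^{(1)}$, then $u^p=1$.
\end{itemize}
\end{lem}

\begin{proof}
For odd $p$ both claims follow from the bijectivity just recalled. Let $p=2$ and set $\overline{\cC}=\cC(\G)/2$. Since $1+2ab$ and $1+2ba$ have the same class in $K_1$, the rule $a\mapsto1+2a$ defines a surjective homomorphism $\overline{\cC}\to K^{(1)}/K^{(2)}$. On $\overline{\cC}$ the map $\Psi$ is induced by squaring in $\F_2[\G]$, and so
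\[\tfrac12\log(1+2a)=(1+\Psi)a\quad\text{in }\overline{\cC}.\]

Let $\prod_iM_{n_i}(k_i)$ be the semisimple quotient of $\F_2[\G]$. The traces $\tr_i$ give a surjection $\overline{\cC}\to\prod_ik_i$ under which $\Psi$ becomes squaring. Its kernel is the image of the radical. On this kernel $\Psi$ is nilpotent, and so $1+\Psi$ is bijective. By \cite[Th.~33]{serre}, the $i$-th representation is the reduction of a virtual representation $\rho_i$ over the unramified extension $L_i$ of $\Q_2$ with residue field $k_i$. Set $u_i=\det_{\rho_i}(u)$; this is a unit in $L_i$.

In (i), write $\log u=2y$. Then
\[{\rm Tr}_{L_i/\Q_2}(\tr\rho_i(y))=\tfrac12\log_2({\rm N}_{L_i/\Q_2}u_i)\in2\Z_2.\]
So $\tr_i(y)$ has the form $c+c^2$ with $c\in k_i$, for every $i$. It follows that $y=(1+\Psi)a$ in $\overline{\cC}$ for some $a$. Then $\log u-\log(1+2a)$ lies in $4\cC(\G)=\log K^{(2)}$.

In (ii), let $u^2$ be the class of $1+2a$. Then $(1+\Psi)a=0$ in $\overline{\cC}$, and $u_i^2\equiv1+2\tr\rho_i(a)$ modulo $4$. This forces $u_i\equiv1$ modulo $2$, hence $u_i^2\equiv1$ modulo $4$, and hence $\tr_i(a)=0$. So $a=0$ in $\overline{\cC}$. Thus $u^2$ lies in $K^{(2)}$, on which $\log$ is injective.
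\end{proof}

\subsection{Lifting from characteristic $p$}
In this subsection $G$ satisfies $(*)$, and $W=W_\Delta$ for some $\Delta\in\J$.

\begin{lem}\label{l:psi}
The $p$-th power map is injective on the conjugacy classes of $W$.
\end{lem}

\begin{proof}
Suppose that $g^p=h^p$; we must show that $g$ and $h$ are conjugate. Write $g=g_pg'$ and $h=h_ph'$ as products of commuting pro-$p$ and prime-to-$p$ parts. Then $g'=h'$ and $g_p^p=h_p^p=:z$. Apply Sylow's theorem in the centraliser of $\{g',z\}$. After conjugating $h$ within this group, we may assume that the closed subgroup $L$ generated by $g_p$ and $h_p$ is pro-$p$. It is then torsion-free.

As $z$ is central in $L$, the elements $g_p$ and $h_p$ act on $\Lie(L)$ with order dividing $p$. By $(*)$ they act trivially, so the centre of $L$ is open. By Schur's theorem the commutator subgroup of $L$ is finite, and hence trivial. Thus $L$ is abelian and torsion-free, so $g_p=h_p$.
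\end{proof}

The next result adapts an argument of Schneider and Venjakob \cite[\S2]{SV}, who treat certain pro-$p$ groups for odd $p$. The case $W=\Z_p$ goes back to Coleman.

\begin{lem}\label{l:coleman}
The surjection $K_1(\La(W))\to K_1(\Om(W))$ has a homomorphic section.
\end{lem}

\begin{proof}
By \eqref{e:lim} its kernel $\mathcal K$ is the limit of the groups $K^{(1)}$ over the finite quotients of $W$, and so is a pro-$p$ group. A pure subgroup that carries a compact group topology is a direct summand \cite[\S38]{fuchs}. It is therefore enough to show that if $u\in K_1(\La(W))$ and $u^{p^n}\in\mathcal K$ with $n\geq1$, then $u^{p^n}\in\mathcal K^{p^n}$.

Let $\cC=\varprojlim\cC(\G)$ be the module of $\Z_p$-valued measures on the profinite set of conjugacy classes of $W$. By Lemma \ref{l:psi}, the map $\Psi$ is injective on $\cC/p\,\cC$. Write $p^n\log u=py$ with $y\in\cC$. By \eqref{e:OT},
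\[(p-\Psi)y=p^n\Log u\in p^n\cC.\]
Since $p-\Psi$ is injective modulo $p$, we get $y\in p^n\cC$, and so $\log u\in p\,\cC$. By Lemma \ref{l:log}(i) and compactness, there is $v\in\mathcal K$ with $\log v=\log u$. Lemma \ref{l:log}(ii), applied to $(u/v)^{p^{n-1}}$ in each finite quotient, gives $u^{p^n}=v^{p^n}$.
\end{proof}

\subsection{The proof of Theorem \ref{t:W}(iii)}
We use the notation of \S\ref{ss:milnor}, and first construct a section of $I_1\times I_2\to B$. The group $K_1(A_0)$ is the product of a pro-$p$ group and a finite group of order prime to $p$. By \eqref{e:B} there is a corresponding decomposition $B=B_p\times B'$.

The order of $\tau$ is prime to $p$, so $B_p$ lifts to $K_1(A_0)$. By Lemma \ref{l:coleman} it then lifts to $K_1(A_1)$, and hence to $I_1$.

The map $I_2\to B$ is surjective. Since $r_2t_2=1-\tau$, its kernel is the image of $\ker(r_2)$, and so is a quotient of the pro-$p$ group $1+\varpi_2A_2$. This kernel is therefore divisible by every integer prime to $p$. Every abelian extension of $B'$ by it splits, so $B'$ lifts to $I_2$.

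The second summand in \eqref{e:TD} is free. We conclude that $\partial^\mu_{N_\Delta}$ has a section over $\T_\Delta$. We induce these sections to $G$. The group $K_0(\Om(G))$ is free, so Proposition \ref{p:exc} and Lemma \ref{l:surj} now give a section of $\partial^\mu_G$. Thus $K_1(\La(G)[\frac1p])\cong I(G)\oplus\T(G)$, and (iii) follows from \eqref{e:witte} and Theorem \ref{t:mu}.

Condition $(*)$ passes to open subgroups, so this also proves that it is sufficient in Theorem \ref{t:W}(ii).\qed

\subsection{An obstruction}

\begin{prop}\label{p:obs}
Let $\Delta\subseteq G$ have order $p$, let $\nu$ be the sum of its elements and set $e=\nu/p$. Let $g$ and $h$ be elements of $G$ that centralise $\Delta$, that each generate a pro-$p$ group, and that satisfy $g^p\Delta=h^p\Delta$. Suppose that $G$ has the Weierstrass property. Then for every finite quotient $\G$ of $G$ one has
\begin{equation}\label{e:obs}
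e\,(g+g^{-1}-h-h^{-1})+c\in\cC(\G),
\end{equation}
where $c$ is a $\Q_p$-linear combination of powers of $g^p$ and of $h^p$, and $c=0$ if $g^p=h^p$.
\end{prop}

\begin{proof}
Let $t=X-1$. For any unit $f$ of $\Z_p[[t]]$ one has
\[f(X)^p=f(X^p)(1+p\,a(X))\quad\text{with }a\in\Z_p[[t]].\]
So $f\mapsto\log f(X)-\frac1p\log f(X^p)$ is a homomorphism from $1+t^2\Z_p[[t]]$ to $t^2\Z_p[[t]]$. It sends $1+bt^n$ to $(1-p^{n-1})bt^n$ modulo $t^{n+1}$, and is therefore bijective. Let $f$ be the preimage of $X+X^{-1}-2=t^2/(1+t)$.

Consider the unit $x(g):=ef(g)+1-e$ of $\La(G)[\frac1p]$. It satisfies
\[x(g)^p=x(g^p)(1+\nu a(g)),\]
and $1+\nu a(g)$ is a unit of $\La(G)$. The same holds for $h$, and $x(g^p)=x(h^p)$ because $eg^p=eh^p$. So the class $x$ of $x(g)x(h)^{-1}$ satisfies $x^p\in I(G)$.

By hypothesis $I(G)$ has a complement in $K_1(\La(G)_{S^*})$. Thus $x=uw$ with $u\in I(G)$ and $w^p=1$. Take leading terms at $\G$ and apply $\Log$, which kills torsion. By \eqref{e:OT}, the image of $x$ in $K_1(\Q_p[\G])$ satisfies $\Log x\in\cC(\G)$.

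On the other hand, we can compute in the abelian subgroup of $\G$ generated by $g$ and $\Delta$. There $\log x(g)=e\log f(g)$ and $\Psi(e\log f(g))=\log f(g^p)$. By the choice of $f$,
\[\Log x(g)=e\,(g+g^{-1}-2)+\tfrac1p(e-1)\log f(g^p).\]
Subtracting the same formula for $h$ gives \eqref{e:obs} with $c=\frac1p(\log f(h^p)-\log f(g^p))$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:W}}\label{ss:nec}
Suppose first that $G$ has a subgroup $P$ of order $p^2$. It is abelian and lies in $H$. Choose $\Delta\subset P$ of order $p$ and $\sigma\in P\setminus\Delta$. Choose also an open normal pro-$p$ subgroup $U$ of $G$ with $U\cap P=1$.

The conjugates of $P$ lie in finitely many $H$-conjugacy classes. So the normaliser of $P$, and hence also its centraliser, has open image in $\Gamma$. We may therefore choose $h\in U$ that centralises $P$ and has $\pi(h)\neq1$. Set $g=\sigma h$, so that $g^p\Delta=h^p\Delta$.

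Let $\G$ be a finite quotient through which the maps from $G$ to $G/U$ and to $\Gamma/\pi(h)^{p^2\Z_p}$ both factor. In the second of these groups $h$ has order $p^2$. Hence a group element that occurs in \eqref{e:obs} can be conjugate to $h$ in $\G$ only if it occurs in $eg$ or $eh$. It then has the form $\sigma'h$ with $\sigma'\in P$, and passing to $G/U$ shows that $\sigma'=1$. The coefficient of the class of $h$ in \eqref{e:obs} is therefore $-1/p$. By Proposition \ref{p:obs}, this proves (i).

To finish the proof of (ii), suppose that $G$ has no subgroup of order $p^2$, but that some $g\in N=N_\Delta$ has a primitive $p$-th root of unity as an eigenvalue on $\Lie(N)$. After raising $g$ to a power prime to $p$, we may assume that it generates a pro-$p$ group. It then centralises $\Delta$. As $\Delta$ acts trivially on $\Lie(N)$, we have $g\notin\Delta$, and so $g$ has infinite order. Thus $g^{\Z_p}\cap\Delta=1$.

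Choose an open normal pro-$p$ subgroup $V$ of $N$ that centralises $\Delta$ and satisfies $g^{\Z_p}V\cap\Delta=1$. The centraliser of $g^p$ in $N$ has larger dimension than that of $g$. So some $v\in V$ commutes with $g^p$ but not with $g$. Set $h=vgv^{-1}$; then $h\neq g$ and $h^p=g^p$. The closed subgroup $L$ generated by $g$ and $h$ lies in $g^{\Z_p}V$. It is pro-$p$, and it is torsion-free because it embeds in $W_\Delta$. Moreover $G$ contains $\Delta\times L$.

Since $g^p=h^p$ and $g\neq h$, the group $L$ is not procyclic. Hence $g$ and $h$ form a basis of its Frattini quotient, and $h$ is not conjugate in $L$ to $g^{\pm1}$. Nor is it conjugate to $h^{-1}$, because $h^p$ is central and of infinite order. So, in $\Delta\times L$, the element $h$ is conjugate to none of the other group elements that occur in $e(g+g^{-1}-h-h^{-1})$.

By compactness the same is true in $\G=(\Delta\times L)G'/G'$, for a small enough open normal subgroup $G'$ of $G$. The coefficient of the class of $h$ is again $-1/p$. By Proposition \ref{p:obs}, the open subgroup $(\Delta\times L)G'$ does not have the Weierstrass property.\qed

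\subsection{The proof of Corollary \ref{c:W}}
As above, $N_\Delta$ has open image in $\Gamma$. So each of its elements has the eigenvalue $1$ on $\Lie(N_\Delta)$. A primitive $p$-th root of unity has degree $p-1$ over $\Q_p$. The eigenvalue condition in $(*)$ is therefore automatic if $\dim G<p$, and the first claim follows from Theorem \ref{t:W}.

Next let $L=\Z_p[\zeta_p]\rtimes g^{\Z_p}$, where $g$ has infinite order and acts as $\zeta_p$. This group is torsion-free of dimension $p$. It is generated by $g$ and $h=(1,g)$, and $h^p=g^p$. The last two paragraphs of \S\ref{ss:nec} show that $\Delta\times L$ does not have the Weierstrass property, although it has no subgroup of order $p^2$.

In (ii), a subgroup $\Delta$ of order $p$ can exist only if $n=p-1$. Its centraliser then lies in $\Z_p[\zeta_p]^\times$, which is abelian and has no subgroup of order $p^2$. Groups of order $p^2$ are abelian, so $G$ has no such subgroup. Also $N_\Delta$ acts on its Lie algebra through a group of order dividing $p-1$. Thus $(*)$ holds.\qed

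\section{Descent without semisimplicity}\label{s:desc}

\subsection{Complexes over power series rings}
The next result extends the computations of \cite[\S11.6]{nek} and \cite[Prop.~3.8]{BV06}, which concern commutative coefficients.

\begin{prop}\label{p:key}
Let $F$ be a semisimple ring. Let $X$ be a bounded complex of finitely generated projective $F[[T]]$-modules such that $X[\frac1T]$ is acyclic. Let $\zeta:\one\to\bd_{F[[T]]}(X)$ be a morphism, let $\zeta_0$ be its reduction modulo $T$, and define $x\in K_1(F((T)))$ by $x^{-1}=\can_{X[1/T]}\circ\zeta$. Then
\[\ell(x)^{-1}=t^\infty(X)\circ\zeta_0\quad\text{in }K_1(F).\]
Moreover, modulo the image of $K_1(F[[T]])$, one has
\[x\equiv\prod_{k\geq1}\prod_i\langle T\mid F((T))\otimes_FE_k^i\rangle^{(-1)^ii}.\]
\end{prop}

\begin{proof}
If $D$ is a division ring, then every non-zero one-sided ideal of $D[[T]]$ is generated by a power of $T$. A bounded complex of finitely generated free $D[[T]]$-modules is therefore a direct sum of two-term complexes, and their differentials can be diagonalised. By Morita equivalence we may thus write $X$ as a finite sum
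\[X=\bigoplus_{m\geq0}(F[[T]]\otimes_FY_m,\ T^m\epsilon_m),\]
where each $(Y_m,\epsilon_m)$ is a bounded acyclic complex of finitely generated $F$-modules. Then $E_k=\bigoplus_{m\geq k}Y_m$, and $\beta_k$ is $\epsilon_k$ on $Y_k$ and zero on the other summands.

Let $X'$ be the complex with the same terms as $X$ and with differential $\bigoplus_m\epsilon_m$. It is acyclic, and $\bd(X')=\bd(X)$. Set
\[u=\can_{X'}\circ\zeta\in K_1(F[[T]]).\]
On the summand $Y_m$, all steps in the definition of $t^\infty(X)$ are identities except for the step from $E_m$ to $E_{m+1}$, which is $\can_{Y_m}$. So $t^\infty(X)$ is the reduction of $\can_{X'}$ modulo $T$. Hence $\ell(u)=t^\infty(X)\circ\zeta_0$.

Multiplication by $T^{mi}$ on $Y^i_m$ defines an isomorphism of complexes $\theta:X'[\frac1T]\to X[\frac1T]$. By naturality, $\can_{X[1/T]}\circ\bd(\theta)=\can_{X'[1/T]}$. It follows that
\[x=u^{-1}\,\bd(\theta)=u^{-1}\prod_{m,i}\langle T\mid F((T))\otimes_FY_m^i\rangle^{(-1)^imi}.\]
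The map $\ell$ kills the product, which proves the first claim. The second follows because $Y_m$ occurs in $E_k$ for exactly $m$ values of $k\geq1$.
\end{proof}

\subsection{The proof of Theorem \ref{t:D}}
We adopt the point of view of Fukaya and Kato \cite[\S1.3]{FK} on characteristic elements. The equality $\partial_G(\xi)=[C]$ says that the pairs $(\one,\xi^{-1})$ and $(\bd_{\La(G)}(C),\can)$ are isomorphic. So there is a morphism $\zeta:\one\to\bd_{\La(G)}(C)$ over $\La(G)$ with $\can\circ\zeta=\xi^{-1}$.

Represent $C$ by a bounded complex of finitely generated projective modules, extend scalars along \eqref{e:tw}, and apply Proposition \ref{p:key} with $F=Q(\Gb)$. The element $x$ is the image of $\xi$, so $\ell(x)=\xi^*_{\Gb}$. The morphism $\zeta_0$ is obtained from $\La(\Gb)\otimes_{\La(G)}\zeta$, and so is defined over $\La(\Gb)$. Therefore
\[[\bd_{\La(\Gb)}(C_{\Gb}),t^\infty(C)_{\Gb}]=[\one,t^\infty(C)_{\Gb}\circ\zeta_0]=-\partial'_{\Gb}(\xi^*_{\Gb}).\]
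This proves (i). Claim (ii) follows on applying $\det_\rho$ to the second formula of Proposition \ref{p:key}.

The condition in (iii) is necessary by (i). Suppose that it holds. By Lemma \ref{l:surj} there is $\xi_0$ with $\partial_G(\xi_0)=[C]$. For each finite quotient $\G$ of $\Gb$ set
\[\mathcal U_\G=\{u\in\La(G)^\times:\ \det\rho(u)=L_\rho/\xi_0^*(\rho)\text{ for all }\rho\in\Irr(\G)\}.\]
By (i) the family $(L_\rho/\xi^*_0(\rho))_\rho$ lies in $\ker(\partial'_\G)$, and so comes from $K_1(\Z_p[\G])$. The rings are semilocal, so $\La(G)^\times$ maps onto this group. Thus the sets $\mathcal U_\G$ are non-empty. They form a filtered family of closed subsets of the compact group $\La(G)^\times$, and so have a common element $u$. Then $\xi=u\xi_0$ has the required properties.

These arguments, and those of \S\ref{ss:lt}, are unchanged if $\Z_p$ is replaced by the valuation ring of a finite extension of $\Q_p$.\qed

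\bigskip
\centerline{\bf Part II: Arithmetic}

\section{Equivariant Tamagawa numbers of critical motives}\label{s:etnc}

We work in the setting of \cite[\S7.2, \S8.2]{BV}. Thus $p$ is odd, an isomorphism $j:\mathbb C\cong\Cp$ is fixed, and $M$ is a critical motive over $\Q$ with good ordinary reduction at $p$. The field $K$ is a compact $p$-adic Lie extension of $\Q$ that contains the cyclotomic $\Z_p$-extension and is ramified at only finitely many places. We allow $G=\Gal(K/\Q)$ to have elements of order $p$. We assume that the Selmer complex ${\rm SC}_U$ belongs to $D^{\rm p}_{S^*}(\La(G))$. We write $\cO$ for the finite unramified extension of $\Z_p$ that is called $A$ in loc.\ cit.

Fix a subfield $K'$ of $K$ that is Galois over $\Q$, of finite or infinite degree. For each finite Galois extension $E/\Q$ in $K'$, with group $\G$, we keep the remaining hypotheses of \cite[Th.~8.5]{BV}. These are the conjectures needed to define the equivariant Tamagawa number of \cite{BF}, Assumption (W), and the existence of the local $\epsilon$-isomorphism. As in loc.\ cit., the last of these provides an isomorphism over $\cO[\G]$ between the inverse determinants of compactly supported cohomology and of $({\rm SC}_U)_\G$. We do not assume semisimplicity. We write $T\Omega_E$ for the image of $j_*(T\Omega(M_E,\Z[\G]))$ in $K_0(\cO[\G],\Cp[\G])$.

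Let $\rho\in\Irr(\G)$. The leading term of the complex $L$-function of $M(\rho^*)$, its period and its regulator define a trivialisation of the inverse determinant of compactly supported cohomology. It is denoted by $\vartheta_\lambda\circ\zeta_K$ in the proof of \cite[Th.~8.5]{BV}. Composing it with the above isomorphism gives a morphism
\[z(\rho):\one\to\bd_{\Cp}({\rm SC}_U(\rho))^{-1},\]
where ${\rm SC}_U(\rho)$ is the $\rho$-component of $({\rm SC}_U)_\G$. By its definition, $T\Omega_E$ vanishes if and only if the family $(z(\rho))_{\rho\in\Irr(\G)}$ comes from a morphism over $\cO[\G]$. We set
\[\mathcal L(\rho):=t^\infty(\rho)^{-1}\circ z(\rho)\in\Cp^\times,\]
where $t^\infty(\rho)^{-1}$ is the morphism that $t^\infty(\rho)$ induces on inverse determinants.

\begin{thm}\label{t:etnc}
Under these hypotheses the following are equivalent.
\begin{itemize}
\item[(a)] There is $\xi\in K_1(\La_\cO(G)_{S^*})$ with boundary $[\cO\otimes_{\Z_p}{\rm SC}_U]$ such that $\xi^*(\rho)=\mathcal L(\rho)$ for all $\rho\in\Irr(\Gal(K'/\Q))$.
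\item[(b)] $T\Omega_E=0$ for every finite Galois extension $E/\Q$ in $K'$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $E$, and write $D=\bd_{\cO[\G]}(\cO\otimes_{\Z_p}({\rm SC}_U)_\G)$ and $t=t^\infty({\rm SC}_U)_\G$. An isomorphism of pairs from $(\one,(\mathcal L(\rho))_\rho)$ to $(D^{-1},t^{-1})$ is precisely a morphism $\one\to D^{-1}$ over $\cO[\G]$ that induces $(z(\rho))_\rho$. So $T\Omega_E=0$ if and only if $\partial'_\G((\mathcal L(\rho))_\rho)=-[D,t]$. Now apply Theorem \ref{t:D}(iii) over $\cO$, with $\Gb=\Gal(K'/\Q)$.
\end{proof}

\begin{remark}
If ${\rm SC}_U$ is semisimple at $\rho$, then $\mathcal L(\rho)$ is the value prescribed in \cite[Conj.~7.6(a)]{BV}. This follows from Remark \ref{r:ss} and the comparison with \cite[Th.~6.5]{BV06} made in the proof of \cite[Th.~8.5]{BV}. The implication from (a) to (b), with $K'=E$, therefore contains the vanishing of $T\Omega_E$ proved there.

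If ${\rm SC}_U$ is not semisimple at $\rho$, then the $p$-adic regulator vanishes and that conjecture does not prescribe a leading term. Statement (a) is then a sharper interpolation formula, in which the higher Bockstein maps supply a non-zero regulator, as in \cite{nek} and \cite{sano}.
\end{remark}

\begin{remark}
For $K'=K$, the implication from (b) to (a) should be compared with the work of Fukaya and Kato \cite{FK}. They deduce the main conjecture from a compatible system of zeta isomorphisms. Here only the separate statements at finite level are assumed. Theorem \ref{t:etnc} is an equivalence of conjectures, and does not by itself prove a case of either.
\end{remark}

\appendix
\section{Higher Bockstein homomorphisms}\label{s:app}

Let $F$ be a semisimple ring and let $(X,d)$ be a bounded complex of finitely generated projective $F[[T]]$-modules. For $k\geq0$ set $Z_k=\{x\in X:dx\in T^kX\}$. Define
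\[E_0=X/TX,\qquad E_k=(Z_k+TX)/(T^{1-k}dZ_{k-1}+TX)\quad(k\geq1).\]
The rule $x\mapsto T^{-k}dx$, for $x\in Z_k$, induces a differential $\beta_k$ on $E_k$ whose cohomology is $E_{k+1}$. This is the Bockstein spectral sequence of $X$. If $X[\frac1T]$ is acyclic, then the decomposition in the proof of Proposition \ref{p:key} shows that $E_k=0$ for large $k$.

For a bounded complex $Y$ of finitely generated $F$-modules there is a canonical morphism $\bd_F(Y)\to\bd_F(H(Y))$; see \cite[App.~A]{BV}. It is natural for quasi-isomorphisms and compatible with direct sums. It is the identity if the differential is zero, and it is $\can_Y$ if $Y$ is acyclic. If $X[\frac1T]$ is acyclic, we apply it to each $(E_k,\beta_k)$ in turn and obtain
\[t^\infty(X):\ \bd_F(X/TX)=\bd_F(E_0)\to\bd_F(E_1)\to\bd_F(E_2)\to\dots\to\bd_F(0)=\one.\]
A quasi-isomorphism induces isomorphisms on $E_k$ for all $k\geq1$. So $t^\infty(X)$ depends only on the object of the derived category that $X$ represents.

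\begin{thebibliography}{99}

\bibitem{BB} M. Breuning and D. Burns, \emph{Additivity of Euler characteristics in relative algebraic $K$-groups}, Homology Homotopy Appl. 7 (2005), 11--36.

\bibitem{brumer} A. Brumer, \emph{Pseudocompact algebras, profinite groups and class formations}, J. Algebra 4 (1966), 442--470.

\bibitem{buch} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{BF} D. Burns and M. Flach, \emph{Tamagawa numbers for motives with (non-commutative) coefficients}, Doc. Math. 6 (2001), 501--570.

\bibitem{BV06} D. Burns and O. Venjakob, \emph{On the leading terms of zeta isomorphisms and $p$-adic $L$-functions in non-commutative Iwasawa theory}, Doc. Math., Extra Vol. (2006), 165--209.

\bibitem{BV} D. Burns and O. Venjakob, \emph{On descent theory and main conjectures in non-commutative Iwasawa theory}, arXiv:0710.4952; J. Inst. Math. Jussieu 10 (2011), 59--118.

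\bibitem{cfksv} J. Coates, T. Fukaya, K. Kato, R. Sujatha and O. Venjakob, \emph{The ${\rm GL}_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES 101 (2005), 163--208.

\bibitem{DDMS} J. D. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{fuchs} L. Fuchs, \emph{Infinite abelian groups, Vol. I}, Academic Press, 1970.

\bibitem{FK} T. Fukaya and K. Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, 219 (2006), 1--85.

\bibitem{macq} J. MacQuarrie, \emph{Green correspondence for virtually pro-$p$ groups}, arXiv:1011.3800.

\bibitem{MS} N. Mazza and P. Symonds, \emph{The stable category and invertible modules for infinite groups}, arXiv:1902.06533.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

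\bibitem{milnor} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton Univ. Press, 1971.

\bibitem{nek} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem{oliver} R. Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge Univ. Press, 1988.

\bibitem{sano} T. Sano, \emph{Derived Bockstein regulators and anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjectures}, arXiv:2308.08875.

\bibitem{scheiderer} C. Scheiderer, \emph{Farrell cohomology and Brown theorems for profinite groups}, Manuscripta Math. 91 (1996), 247--281.

\bibitem{schl} M. Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. 253 (2006), 97--134.

\bibitem{SV} P. Schneider and O. Venjakob, \emph{A splitting for $K_1$ of completed group rings}, arXiv:1006.1493.

\bibitem{serre} J.-P. Serre, \emph{Linear representations of finite groups}, Grad. Texts in Math. 42, Springer, 1977.

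\bibitem{witte} M. Witte, \emph{On a localisation sequence for the $K$-theory of skew power series rings}, arXiv:1109.3423.

\end{thebibliography}
\end{document}
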